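\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fq}{\mathbb{F}_q}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The order of non-trivial $\lambda$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $k$-element sets is \emph{$\lambda$-intersecting} if any two of its members share exactly $\lambda$ points, and it is \emph{non-trivial} if no point belongs to all of its members. Its \emph{order} is the size of its union. Cambie, Kim, Lee, Liu and Tran asked whether, for fixed $\lambda$, a non-trivial $\lambda$-intersecting family has order at most $(1+o(1))\frac{4k^3}{27\lambda}$. We show that for every fixed $\lambda\ge2$ the answer is no, and that the largest order is $(\frac18+o(1))k^3$. More generally, we determine the largest order asymptotically for all $\lambda\ge 2$, assuming only that $k-\lambda$ tends to infinity.
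\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $k>\lambda$ be positive integers and let $\F$ be a finite family of at least two $k$-element sets. We call $\F$ \emph{$\lambda$-intersecting} if $|A\cap A'|=\lambda$ for all distinct $A,A'\in\F$. Such a family is a \emph{sunflower} if $\lambda$ points are common to all its members, and it is \emph{non-trivial} if no point is. The \emph{order} of $\F$ is the cardinality of $\bigcup_{A\in\F}A$. Fisher's inequality, which goes back to 1940 \cite{fisher}, says that the order is at least $|\F|$. In 1974, Deza \cite{deza74} proved that $|\F|\le k^2-k+1$ unless $\F$ is a sunflower. The number of members of a non-trivial family was studied by Hall \cite{hall} in 1977.

In 2025, Cambie, Kim, Lee, Liu and Tran \cite{cambie} began a systematic study of how large the order of an intersecting family can be. A basic operation here is \emph{padding}: a set with fewer than $k$ points is filled up to size $k$ with new points that lie in no other set. Padding changes no intersection, and it keeps a non-trivial family non-trivial. Padding the lines of a projective plane of order about $\frac{2k}3$ gives order about $\frac{4k^3}{27}$. This is a non-trivial family for $\lambda=1$, but the obvious way to adapt it to a larger $\lambda$ adds $\lambda-1$ common points. As observed in \cite{cambie}, padding a symmetric design of index $\lambda$, when a suitable one exists, gives a non-trivial family of order $(1+o(1))\frac{4k^3}{27\lambda}$. Question 6.2 of \cite{cambie} asks whether this is an upper bound for all non-trivial $\lambda$-intersecting families when $\lambda$ is fixed and $k$ is large.

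Let $\nu(k,\lambda)$ denote the largest order of a non-trivial $\lambda$-intersecting family of $k$-element sets. Throughout the paper, we write
\[ n=k-\lambda. \]
All asymptotic notation refers to $n\to\infty$ and is uniform in $\lambda$. Our main result, proved in Section \ref{sec:general}, answers the question and covers every $\lambda\ge2$.

\begin{theorem}
\label{thm:main}
Let $2\le\lambda<k$ and let $r=\min\{\max\{\frac n2,\lambda\},\frac{2n}3\}$. Then
\[ \nu(k,\lambda)=(1+o(1))\max\{r^2(n-r),\,\lambda n\}. \]
In other words, $\nu(k,\lambda)$ is asymptotic to
\begin{enumerate}
\item[(a)] $\frac18n^3$, if $2\le\lambda\le\frac n2$,
\item[(b)] $\lambda^2(n-\lambda)$, if $\frac n2\le\lambda\le\frac{2n}3$,
\item[(c)] $\frac4{27}n^3$, if $\frac{2n}3\le\lambda\le\frac{4n^2}{27}$, and
\item[(d)] $\lambda n$, if $\lambda\ge\frac{4n^2}{27}$.
\end{enumerate}
\end{theorem}

In particular, $\nu(k,\lambda)=(\frac18+o(1))k^3$ for each fixed $\lambda\ge2$. The constant does not decay with $\lambda$, and it exceeds $\frac4{27\lambda}$. The next two examples show where the values in (a) and (d) come from.

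\begin{example}
\label{ex:pairs}
Let $q$ be a prime power, $n=2q+1$ and $2\le\lambda\le\frac{q+3}2$. Fix a point $o$ in a projective plane of order $q$, and choose $\lambda-1$ disjoint pairs of lines through $o$. Let $Q_i$ consist of the $2q$ points other than $o$ on the $i$th pair. Let $H=\{z_1,\ldots,z_{\lambda-1}\}$ and $W$ be disjoint sets of new points, with $|W|=3$. Take the sets
\[ H\cup\ell\quad(\ell\text{ a line avoiding }o),\qquad (H\setminus\{z_i\})\cup Q_i\cup W\quad(1\le i\le\lambda-1). \]
Every line avoiding $o$ meets every $Q_i$ twice, so the intersection sizes are $(\lambda-1)+1$, $(\lambda-2)+2$ and $(\lambda-3)+3$. No point is in all the sets. Sets of the second kind have size $k$, and each of the $q^2$ sets of the first kind receives $q+1$ points of padding. The order is therefore at least $q^2(q+1)=\frac18(n-1)^2(n+1)$.
\end{example}

\begin{example}
\label{ex:star}
Take all the $(\lambda+1)$-element subsets of a set of size $\lambda+2$, and pad them to size $k$. This is a non-trivial $\lambda$-intersecting family of order $(\lambda+2)n$.
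\end{example}

In the range of Statement (a), the error term in the upper bound can be made much smaller.

\begin{theorem}
\label{thm:sharp}
If $2\le\lambda\le\frac n2$, then $\nu(k,\lambda)\le\frac18n^3+O(n^2)$.
\end{theorem}

Together with Example \ref{ex:pairs}, this determines $\nu(k,\lambda)$ up to $O(k^2)$ for every fixed $\lambda\ge2$ and infinitely many $k$.

Section \ref{sec:upper} gives the upper bound in Theorem \ref{thm:main}, after three lemmas. Section \ref{sec:lower} gives the matching constructions. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Section \ref{sec:discussion} contains some remarks and an open problem.

\section{The general case}
\label{sec:general}

\subsection{The upper bound in Theorem \ref{thm:main}}
\label{sec:upper}

Following Deza's treatment of equidistant codes \cite{deza73}, we complement the family at the points that lie in more than half of its members. A Gram matrix computation then shows that almost all the resulting sets have the same size, and the proof divides according to that size. The \emph{degree} of a point in a family is the number of members containing it.

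\subsubsection{Auxiliary lemmas}

In the first two lemmas, $B_1,\ldots,B_m$ ($m\ge 2$) are subsets of a finite set $V$ with $|B_i\triangle B_j|=2n$ for all $i\ne j$. Let $e_x$ be the degree of $x$ in this family, let $\mu_i=|B_i|-n$, and let $\bar\mu$ be the mean of the $\mu_i$. Then
\begin{equation}
\label{eq:gram}
|B_i\cap B_j|=\frac{\mu_i+\mu_j}2+\begin{cases}n,&\text{if }i=j,\\0,&\text{otherwise.}\end{cases}
\end{equation}
In particular, all the $\mu_i$ have the same parity.

\begin{lemma}
\label{lem:bessel}
Let $w\in\mathbb R^V$, let $a_i=\sum_{x\in B_i}w_x$, and let $\bar a$ be the mean of the $a_i$. Then $\sum_i(a_i-\bar a)^2\le n\|w\|^2$.
\end{lemma}
\begin{proof}
Put $\theta_i=a_i-\bar a$ and $u=\sum_i\theta_i\mathbf 1_{B_i}$, where $\mathbf 1_{B_i}$ is the incidence vector of $B_i$. Since $\sum_i\theta_i=0$, Equation (\ref{eq:gram}) gives $\|u\|^2=n\|\theta\|^2$. Hence $\|\theta\|^2=\sum_i\theta_ia_i=\langle u,w\rangle\le\sqrt n\,\|\theta\|\,\|w\|$.
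\end{proof}

Part (a) of the next lemma is the inequality that underlies Deza's bound in \cite{deza73}.

\begin{lemma}
\label{lem:moments}
The following hold.
\begin{enumerate}
\item[(a)] $e_x(m-e_x)\le nm$ for every $x\in V$.
\item[(b)] $\sum_xe_x=m(n+\bar\mu)$ and $\sum_xe_x(e_x-1)=m(m-1)\bar\mu$. In particular, $\bar\mu\ge0$.
\item[(c)] $\sum_i(\mu_i-\bar\mu)^2\le4n\bar\mu+\frac{4n^2}m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma \ref{lem:bessel} to the incidence vector of $\{x\}$. For (b), note that $\sum_xe_x=\sum_i|B_i|$ and that $\sum_xe_x^2=\sum_{i,j}|B_i\cap B_j|=mn+m^2\bar\mu$. For (c), apply Lemma \ref{lem:bessel} with $w_x=e_x$. Now $a_i=\sum_j|B_i\cap B_j|=n+\frac m2(\mu_i+\bar\mu)$, and so
\[ \frac{m^2}4\sum_i(\mu_i-\bar\mu)^2\le n(mn+m^2\bar\mu).\qedhere \]
\end{proof}

The last lemma gives two ways of bounding degrees. The first is a form of Johnson's bound \cite{johnson}.

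\begin{lemma}
\label{lem:linear}
Let $\G$ be a family of $g$ sets, any two of which share exactly one point. Let $f_x$ be the degree of $x$ in $\G$, and suppose that $f_x\le D$ for all $x$.
\begin{enumerate}
\item[(a)] If $0<\varepsilon\le1$ and $T=\{x:f_x\ge(1+\varepsilon)\sqrt g\}$, then $\sum_{x\in T}f_x^2\le2gD/\varepsilon$.
\item[(b)] If a set $S$ meets every member of $\G$ in exactly $j\ge1$ points, then $f_x\le|S|/j$ for all $x\notin S$, and $\sum_{x\in S}f_x^2\le g\max\{D,2|S|\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $F=\sum_{x\in T}f_x=\sum_{B\in\G}|B\cap T|$. Two distinct points lie together in at most one member, so $\sum_B|B\cap T|^2\le F+|T|^2$. By the Cauchy--Schwarz inequality and the definition of $T$,
\[ F^2\le gF+g|T|^2\le gF+\frac{F^2}{(1+\varepsilon)^2}. \]
As $1-(1+\varepsilon)^{-2}\ge\frac\varepsilon2$, we get $F\le2g/\varepsilon$. Finally, $\sum_{x\in T}f_x^2\le DF$.

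(b) The members through a point $x$ are pairwise disjoint apart from $x$. Thus $jf_x\le|S|$ if $x\notin S$, and $(j-1)f_x\le|S|$ if $x\in S$. Also, $\sum_{x\in S}f_x=gj$. So $\sum_{x\in S}f_x^2$ is at most $gD$ when $j=1$, and at most $\frac j{j-1}g|S|\le2g|S|$ when $j\ge2$.
\end{proof}

\subsubsection{The proof}

Let $\varphi(y)=y^2(n-y)$. This function increases on $[0,\frac{2n}3]$ and decreases afterwards. Put $M=\max\{\varphi(r),\lambda n\}$, so that $M\ge\varphi(\frac n2)=\frac18n^3$.

Let $\F$ be a non-trivial $\lambda$-intersecting family of $m$ sets of size $k$, with union $V$ and order $v=|V|$. We must show that $v\le(1+o(1))M$, and we may assume that $n$ is large. Each member has exactly $n$ points outside any other member, so
\begin{equation}
\label{eq:trivial}
v\le\lambda+mn.
\end{equation}
If $m\le n^{7/4}$, this gives $v=o(M)$. From now on, assume that $m>n^{7/4}$.

\subsubsection*{Complementing the points of large degree.}

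Let $H$ be the set of points of degree more than $\frac m2$ in $\F$. For $A\in\F$, put $B_A=A\triangle H$. Then $|B_A\triangle B_{A'}|=2n$ for $A\ne A'$, so Lemma \ref{lem:moments} applies to the sets $B_A$. We write $e_x$, $\mu_A$ and $\bar\mu$ as in that lemma.

By the choice of $H$, we have $e_x\le\frac m2$ for all $x$. Since $\F$ is non-trivial, we also have $e_x\ge1$ for all $x\in V$. Lemma \ref{lem:moments}(a) first gives $e_x\le2n$, and then
\[ e_x\le D:=\frac{nm}{m-2n}=(1+o(1))n. \]
Hence $e_x-1\ge e_x(e_x-1)/D$, and Lemma \ref{lem:moments}(b) yields
\begin{equation}
\label{eq:waste}
v=\sum_{x\in V}e_x-\sum_{x\in V}(e_x-1)\le mn-\bar\mu\,m\left(\frac{m-1}D-1\right).
\end{equation}
The last bracket equals $(1-o(1))\frac mn$. Maximizing the resulting quadratic in $m$, we find that
\begin{equation}
\label{eq:mubar}
v\le(1+o(1))\frac{n^3}{4\bar\mu}\qquad\text{whenever }\bar\mu>0.
\end{equation}
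This completes the proof if $\bar\mu\ge2$. So assume that $0\le\bar\mu<2$. Lemma \ref{lem:moments}(c) then gives
\begin{equation}
\label{eq:variance}
\sum_{A\in\F}(\mu_A-\bar\mu)^2\le12n.
\end{equation}

If the $\mu_A$ are odd, put $\mu=1$. If they are even, put $\mu=0$ when $\bar\mu\le1$, and $\mu=2$ otherwise. Call $A$ \emph{typical} if $\mu_A=\mu$, and let $g$ be the number of typical members. We have $|\mu-\bar\mu|\le1$, while $|\mu_A-\bar\mu|\ge1$ for every atypical $A$. For such an $A$ it follows that $|\mu_A-\mu|\le2(\mu_A-\bar\mu)^2$. By (\ref{eq:variance}),
\begin{equation}
\label{eq:typical}
g\ge m-12n\qquad\text{and}\qquad|\bar\mu-\mu|\le\frac{24n}m.
\end{equation}

If $\mu=2$, then $\bar\mu=2-o(1)$, and (\ref{eq:mubar}) again completes the proof. It remains to treat $\mu=0$ and $\mu=1$. For a typical $A$, put $d=|B_A\cap H|=|H\setminus A|$. From $k=|H|+|B_A|-2d$ we get
\begin{equation}
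\label{eq:H}
|H|=\lambda-\mu+2d,
\end{equation}
so $d$ is the same for all typical $A$.

\subsubsection*{The case $\mu=0$.}

By (\ref{eq:gram}), the sets $B_A$ with $A$ typical are pairwise disjoint.

Suppose that $d=0$. Then $|H|=\lambda$, and $A=H\cup B_A$ for every typical $A$. As $\F$ is non-trivial, some $O\in\F$ does not contain $H$. Since $|O\cap H|<\lambda$, the set $O$ meets $B_A$ for every typical $A$. Fixing one typical $A_0$, we obtain $g-1\le|O\setminus A_0|=n$. This contradicts (\ref{eq:typical}).

Thus $d\ge1$. Disjointness gives $gd\le|H|=\lambda+2d$, and so $g\le\lambda+2$. By (\ref{eq:trivial}) and (\ref{eq:typical}),
\[ v\le\lambda+(\lambda+2+12n)n\le(1+o(1))M. \]

\subsubsection*{The case $\mu=1$.}

Let $\G=\{B_A:A\text{ is typical}\}$. Its members have $n+1$ points each, and any two of them share exactly one point. Let $U$ be the union of $\G$, and let $f_x\le D$ be the degree of $x$ in $\G$. Every point of $V$ lies in some $B_A$, and each $B_A$ has at most $2n$ points outside a fixed member of $\G$. As at most $12n$ members are atypical,
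\begin{equation}
\label{eq:U}
v\le|U|+24n^2.
\end{equation}
Counting incidences and pairs of members gives
\begin{equation}
\label{eq:counts}
|U|=g(n+1)-\sum_{x\in U}(f_x-1),\qquad\sum_{x\in U}f_x(f_x-1)=g(g-1).
\end{equation}
An upper bound on most of the degrees therefore gives an upper bound on $|U|$. The following claim supplies one. Put $\Lambda=\max\{\frac n2,\lambda\}+1$ if $\lambda\le n$, and $\Lambda=\infty$ otherwise.

\begin{claim}
If $\lambda\le n$, then there are a set $S$ and an integer $j\ge1$ such that $S$ meets every member of $\G$ in exactly $j$ points, $|S|\le3n+1$, and $|S|/j\le\Lambda$.
\end{claim}

To prove the claim, suppose first that $d\ge1$, and take $S=H$ and $j=d$. By (\ref{eq:H}), $|S|=\lambda-1+2d$, so $|S|/j\le\lambda+1$. Since $d\le n+1$, we also have $|S|\le3n+1$.

Now suppose that $d=0$. Every typical member contains $H$, and $|H|=\lambda-1\ge1$. As $\F$ is non-trivial, some $O\in\F$ does not contain $H$. Write $|H\setminus O|=j-1$, where $j\ge2$, and take $S=O\setminus H$. Then $|O\cap H|=\lambda-j$. Consequently $|S|=n+j$, and $|S\cap B_A|=j$ for every typical $A$. Hence $|S|/j\le\frac n2+1$. Since $j\le n+1$, we have $|S|\le2n+1$. The claim follows.

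\medskip
If $\lambda>n$, let $S=\emptyset$. Let $T$ be as in Lemma \ref{lem:linear}(a), with $\varepsilon=n^{-1/4}$. Since $g\ge\frac12n^{7/4}$, Lemma \ref{lem:linear} gives
\[ \sum_{x\in S\cup T}f_x^2=O(gn^{5/4})=o(g^2). \]
Every point outside $S\cup T$ has degree at most $L=\min\{\Lambda,(1+\varepsilon)\sqrt g\}$. Put $\rho=\max\{g/\Lambda,\sqrt g\}$. By (\ref{eq:counts}),
\[ \sum_{x\in U}(f_x-1)\ge\frac1L\sum_{x\in U\setminus(S\cup T)}f_x(f_x-1)\ge(1-o(1))g\rho. \]
As $|U|\ge0$, this forces $\rho\le2n$, and hence $g\le4n^2$. Therefore
\[ |U|\le g(n-\rho)+o(n^3). \]

Let $r'=\min\{\Lambda,\frac{2n}3\}$, so that $r\le r'\le r+1$. If $g\le\Lambda^2$, then $\rho=\sqrt g\le\Lambda$, and $g(n-\rho)=\varphi(\sqrt g)\le\varphi(r')$. If $g>\Lambda^2$, then $\rho=g/\Lambda$. The function $y(n-y/\Lambda)$ decreases for $y\ge\Lambda n/2$, and $\Lambda^2\ge\Lambda n/2$, so in this case $g(n-\rho)\le\varphi(\Lambda)\le\varphi(r')$. Since $\varphi(r')\le\varphi(r)+O(n^2)$, Inequality (\ref{eq:U}) gives $v\le\varphi(r)+o(n^3)$. This proves the upper bound. \qed

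\subsection{The lower bound in Theorem \ref{thm:main}}
\label{sec:lower}

We need two more constructions. The first is a variation on complementing a projective plane with respect to a line, an operation that goes back to Ryser \cite{ryser} and Woodall \cite{woodall}.

\begin{lemma}
\label{lem:labels}
Let $q\ge3$ be a prime with $q+1\le n$ and $q-1\le\lambda\le q^2-1$. Then $\nu(k,\lambda)\ge q(q-1)(n-q-1)$.
\end{lemma}
\begin{proof}
Since $q\le\lambda+1\le q^2$, we can write $\lambda+1=\sum_{a\in\Fq}s_a$ with integers $1\le s_a\le q$, at most one of which is different from both $1$ and $q$. We select and label lines of slope $a$ in $\Fq^2$ as follows.
\begin{itemize}
\item If $s_a=1$, keep all $q$ of them and give them one common label.
\item If $s_a\ge2$, keep $s_a$ of them, give them distinct labels, and add one new point $\infty_a$ to all of them.
\end{itemize}
Different slopes use different labels. Let $H$ be the set of all labels, regarded as new points, so that $|H|=\lambda+1$. To each line that was kept, add all of $H$ except its own label.

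Two sets with the same label share $\lambda$ labels and nothing else. Two sets with different labels share $\lambda-1$ labels and exactly one other point. This point lies in $\Fq^2$ if the slopes differ, and it is $\infty_a$ if both slopes are $a$. So the family is $\lambda$-intersecting.

There are at least $q(q-1)>q$ sets. Every label is missing from some set, and every other point has degree at most $q$, so the family is non-trivial. Each set has size at most $\lambda+q+1$ and thus receives at least $n-q-1$ points of padding.
\end{proof}

Example \ref{ex:pairs} needs $\lambda-1$ disjoint pairs of concurrent lines, and so it stops at about $\lambda=\frac n4$. To reach $\lambda=\frac n2$, we pair rows with columns instead, and replace each point where a pair crosses by a small projective plane. The replacement is the dual of the standard device of breaking up blocks in design theory (see \cite{wilson}).

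\begin{lemma}
\label{lem:cross}
Let $q\ge5$ and $p$ be primes with $p^2\ge q$ and $2q+2p\le n$, and let $2\le\lambda\le q+1$. Then $\nu(k,\lambda)\ge q(q-2)(n-q-p)$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the set of the $q(q-2)$ lines $y=ax+b$ in $\Fq^2$ with $a\notin\{0,1\}$. Each of them contains exactly one diagonal point $(c,c)$, and each diagonal point lies on $q-2$ of them.

For each $c\in\Fq$, take a projective plane $\Pi_c$ of order $p$ on new points. Fix a point $o_c$ of $\Pi_c$ and two lines through it, and let $Q_c$ consist of the $2p$ points other than $o_c$ on these two lines. There are $p^2\ge q$ lines of $\Pi_c$ that avoid $o_c$, and each of them meets $Q_c$ exactly twice. Assign distinct such lines $\ell'$ to the lines $\ell\in\mathcal L$ through $(c,c)$. If $\ell$ has slope $a$ and passes through $(c,c)$, put
\[ \ell^*=(\ell\setminus\{(c,c)\})\cup\ell'\cup\{\infty_a\}, \]
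where the $\infty_a$ are new points. Then $|\ell^*|=q+p+1$. Any two of these sets share exactly one point. It is $\infty_a$ if the lines are parallel, a point of $\Pi_c$ if they meet at $(c,c)$, and their point of intersection otherwise.

Take one more new point $w$, and for $c\in\Fq$ put
\[ R_c=\{(c,y):y\ne c\}\cup\{(x,c):x\ne c\}\cup Q_c\cup\{w\}. \]
If $\ell$ avoids $(c,c)$, then $\ell^*$ meets $R_c$ in one point of the row and one point of the column. If $\ell$ contains $(c,c)$, then $\ell^*\cap R_c=\ell'\cap Q_c$. In both cases, $|\ell^*\cap R_c|=2$. For $c\ne c'$, we have $R_c\cap R_{c'}=\{(c,c'),(c',c),w\}$.

Choose $C\subseteq\Fq$ with $|C|=\lambda-1$, and a set $H=\{z_c:c\in C\}$ of new points. Consider the sets
\[ H\cup\ell^*\quad(\ell\in\mathcal L),\qquad(H\setminus\{z_c\})\cup R_c\quad(c\in C). \]
The intersection sizes are $(\lambda-1)+1$, $(\lambda-2)+2$ and $(\lambda-3)+3$, so the family is $\lambda$-intersecting. The sets of two parallel lines of slope $a$ meet in $H\cup\{\infty_a\}$, and each point of this set is missed by a set of the second kind. Hence the family is non-trivial.

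The two kinds of sets have sizes $\lambda+q+p$ and $\lambda+2q+2p-3$, both at most $k$. Each set of the first kind receives $n-q-p$ points of padding.
\end{proof}

We can now prove the lower bound. If $\lambda n\ge\varphi(r)$, Example \ref{ex:star} suffices. So assume that $\lambda n<\varphi(r)$, which implies $\lambda<\frac{4n^2}{27}$. Let $q$ be the largest prime not exceeding $r-2\sqrt n$. By the prime number theorem, $q=(1-o(1))r$.

Suppose that $\lambda\ge q-1$. We check that $\lambda\le q^2-1$ for large $n$. This is clear if $\lambda\le\frac{2n}3$. Otherwise $r=\frac{2n}3$, and $q^2=(\frac49-o(1))n^2$. Lemma \ref{lem:labels} now gives $\nu(k,\lambda)\ge(1-o(1))\varphi(r)$.

Suppose that $\lambda<q-1$. Then $\lambda<r$, which forces $r=\frac n2$. By Bertrand's postulate, for large $n$ there is a prime $p$ with $\sqrt q\le p\le2\sqrt n$. Then $2q+2p\le n$, and Lemma \ref{lem:cross} gives $\nu(k,\lambda)\ge(1-o(1))\frac18n^3$. This completes the proof of Theorem \ref{thm:main}. \qed

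\section{$\lambda$ is at most $n/2$}
\label{sec:sharp}

\emph{Statement of Theorem \ref{thm:sharp}:} If $2\le\lambda\le\frac n2$, then $\nu(k,\lambda)\le\frac18n^3+O(n^2)$.

\begin{proof}
We keep the notation of Section \ref{sec:upper}. By (\ref{eq:trivial}), we may assume that $m>\frac19n^2$. Then $D=n+O(1)$, and the bracket in (\ref{eq:waste}) equals $(1-O(\frac1n))\frac mn$.

If $\bar\mu\ge2$, or if $\bar\mu<2$ and $\mu=2$, then $\bar\mu\ge2-O(\frac1n)$ by (\ref{eq:typical}). Hence
\[ v\le mn-\left(2-O\left(\tfrac1n\right)\right)\frac{m^2}n\le\frac{n^3}8+O(n^2). \]

If $\mu=0$, we showed that $g\le\lambda+2$. This is incompatible with $g\ge\frac19n^2-12n$ for large $n$.

Finally, let $\mu=1$. Here $\Lambda=\frac n2+1$. Take the set $S$ from the Claim. By Lemma \ref{lem:linear}(b), we have $\sum_{x\in S}f_x^2=O(gn)$, and $f_x\le\Lambda$ for $x\notin S$. So (\ref{eq:counts}) gives
\[ |U|\le g(n+1)-\frac{g^2-O(gn)}\Lambda=g(n+O(1))-\frac{g^2}\Lambda\le\frac\Lambda4(n+O(1))^2=\frac{n^3}8+O(n^2). \]
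The theorem follows from (\ref{eq:U}).
\end{proof}

\section{Discussion}
\label{sec:discussion}

The hypothesis $\lambda\ge2$ enters the upper bound only in the Claim, where it ensures that $H$ is non-empty. For fixed $\lambda$, this accounts for the drop from $\frac4{27}$ to $\frac18$. A member that misses a point of $H$ must meet every typical member at least twice outside $H$, and this caps most degrees at about $\frac n2$. For $\lambda=1$ there may be no such member. Only Lemma \ref{lem:linear}(a) is then available, and it leads to the constant $\frac4{27}$ of the padded projective plane, as in \cite{cambie}.

Our results are asymptotic. For general $k$, the error in the lower bound depends on the gaps between primes. When $n=2q+1$ for a prime power $q$ and $\lambda$ is fixed, Example \ref{ex:pairs} and Theorem \ref{thm:sharp} differ by $O(n^2)$, and an exact answer may be within reach.

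\begin{openproblem}
Fix $\lambda\ge2$. Determine $\nu(\lambda+2q+1,\lambda)$ exactly for all large prime powers $q$. Must every extremal family come from a projective plane by deleting or modifying $O(q)$ of its lines, adding $\lambda-1$ points of large degree and $O(q)$ further members, and padding?
\end{openproblem}

\end{document}
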